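# A short proof that stable torsion length is rational in free products of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avery and Chen proved that stable torsion length in a free product of finite groups is rational and computable. We give a short elementary proof, by showing that it is the optimum of a linear program with three kinds of inequality. The program has polynomial size, so the proof also gives a polynomial-time algorithm. A variant proves rationality for free products of arbitrary torsion groups.

## 1. Introduction

Let $G$ be a group and let $g\in G$ be a product of torsion elements. The *torsion length* $|g|$ is the least number of factors in such a product. It is subadditive, and invariant under conjugation and inversion. By Fekete's lemma, the *stable torsion length* satisfies
$$\operatorname{stl}_G(g)=\lim_{n\to\infty}\frac{|g^n|}{n}=\inf_{n\ge1}\frac{|g^n|}{n}.\tag{1}$$

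### Known results

Avery and Chen [AC, Theorem B] proved that $\operatorname{stl}_G(g)$ is rational and computable when $G$ is a free product of arbitrarily many finite groups. They write out the proof for two factors. There they allow arbitrary factors, provided that the letters of $g$ generate a finite subgroup of each [AC, Theorem 5.14].

Their proof puts planar surfaces into a normal form and enlarges the class of surfaces by an approximation argument. It then uses two surgeries, splitting and rewiring, to reduce to finitely many irreducible surfaces. The algorithm enumerates these, and the bound given for their number is more than doubly exponential. A polynomial-time method is sketched for cyclic factors [AC, Remark 5.16].

Jaspars [J] later proved rationality of the stable conjugation-invariant word norm in free groups and virtually free Coxeter groups. This includes stable torsion length in free products of groups of order two. He combines a cancellation formula from [BGKM] with the Muller–Schupp theorem, closure properties of context-free languages, Parikh's theorem and an analysis of semilinear sets. He also shows that the norms of powers are eventually arithmetic on residue classes.

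### What is new

We prove the following explicit form of the Avery–Chen theorem.

**Theorem 1.** *Let $G=\ast_\alpha A_\alpha$ be any free product. Let $g=x_1\cdots x_m$, where $m\ge1$ and each $x_i$ lies in a factor. Suppose that for each $\alpha$ the $x_i$ lying in $A_\alpha$ generate a finite subgroup $H_\alpha$. Let $X\subset G$ be the finite set $\bigcup_\alpha H_\alpha$.*

*Take real unknowns $\mu$ and $f(i,a,j)$, for $i,j\in\mathbb Z/m$ and $a\in X$, subject to*
$$
\begin{aligned}
f(i-1,x_i,i)&\le-\mu, &&&&\text{(L1)}\\
f(i,ab,k)&\le f(i,a,j)+f(j,b,k) &&(a,b\text{ in a common }H_\alpha), &&\text{(L2)}\\
f(i,1,j)&\le f(i,a,j)+1 &&(a\in X), &&\text{(L3)}
\end{aligned}
$$
*for all $i,j,k\in\mathbb Z/m$. Then $\operatorname{stl}_G(g)$ is the maximum of $m\mu$ over all solutions.*

*In particular, $\operatorname{stl}_G(g)$ is rational. It can be computed in polynomial time from $x_1,\dots,x_m$ and the multiplication tables of the nontrivial $H_\alpha$.*

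If all factors are finite, the hypothesis holds for every $g$, however many factors there are. The program depends only on the $x_i$ and the $H_\alpha$. So the isometric embedding theorem [AC, Theorem E], which says that enlarging finite factors does not change $\operatorname{stl}(g)$, follows at once.

The linear program, the proof, and the polynomial bound for general finite factors are new. The whole proof is Section 2, and it uses neither surfaces nor language theory. The simplification is that we never construct efficient factorizations of $g^n$, and so never need to bound their complexity. Torsion length itself supplies an optimal solution of the program.

Besides (1), we use two textbook facts.

* A torsion element of a free product is conjugate into a factor [LS, Chapter IV.1].
* A finite linear program with integer data and finite optimum has a rational optimum, which is computable in polynomial time [Sch].

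Section 3 contains two supplements that are not needed for Theorem 1.

### Sources of ideas

Lemma 2 below is a variant of the cancellation formula in [BGKM] and of the pairing formulas for Graev metrics (see [Sl]). Its diagrams are combinatorial counterparts of the tree-like simple surfaces of [AC]. Indexing by triples $(i,a,j)$ follows [BPS]. Certifying a minimum mean cost by a potential is the classical shortest-path technique. Compare [K] for graphs and [EKL] for mean costs in grammars. We use no result of these papers.

## 2. Proof of Theorem 1

### Diagrams

A *letter* is an element of some $A_\alpha$, tagged with the *colour* $\alpha$. By the definition of a free product, two words represent the same element exactly when they are related by a sequence of these moves:

* insert or delete an identity letter;
* split a letter $ab$ into two adjacent letters $a,b$ of its colour;
* merge two adjacent letters $a,b$ of the same colour into $ab$.

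A *diagram* on a word is a noncrossing partition of its positions into *blocks*, each of a single colour. *Noncrossing* means that there are no positions $p<q<r<s$ with $p,r$ in one block and $q,s$ in another. Equivalently, when the positions are placed around a circle, each block lies in a single one of the arcs cut out by any other block. A block is *bad* if the product of its letters, from left to right, is not $1$.

**Lemma 2.** *A word representing a product of $k$ torsion elements has a diagram with at most $k$ bad blocks.*

*Proof.* The same element is represented by a word $u_1t_1u_1^{-1}\cdots u_kt_ku_k^{-1}$, where the $t_j$ are torsion letters and the $u_j$ are words. This word has such a diagram: make each $t_j$ a block, and pair each letter of $u_j$ with its inverse in $u_j^{-1}$. It remains to carry a diagram through each move without increasing the number of bad blocks.

An inserted identity letter becomes a new block, and a deleted one is removed from its block. The two halves of a split letter stay in that letter's block. Two adjacent letters in the same block are merged within it. None of this creates a bad block.

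To merge adjacent letters lying in different blocks $B$ and $C$, first replace these blocks by $B\cup C$. The partition remains noncrossing. Indeed, $B$ and $C$ contain adjacent positions, so they lie in the same arc cut out by any third block.

Say $B$ starts before $C$. Then no position of $B$ lies between two positions of $C$. So the products of $B$, $C$ and $B\cup C$ have the form $uv$, $c$ and $ucv$. If $uv=c=1$, then $ucv=1$. Thus $B\cup C$ is bad only if $B$ or $C$ was bad. ∎

Extend the sequence $(x_i)$ to all $i\in\mathbb Z$ with period $m$, and write
$$w_{pq}=x_{p+1}\cdots x_q\qquad(p\le q).$$
The word $w_{0,nm}$ represents $g^n$. Integer arguments of $f$ are read modulo $m$.

### Step 1: every solution has $m\mu\le\operatorname{stl}_G(g)$

Let $(\mu,f)$ be a solution. We show by induction on $q-p\ge1$ that, if $w_{pq}$ has a diagram with $k$ bad blocks, then
$$f(p,1,q)\le k-(q-p)\mu.\tag{2}$$

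Let $B$ be the block containing the first position. Let $\alpha$ be its colour and $a$ its product. Cut $w_{pq}$ into the single letters of $B$ and the maximal runs of other letters, if there are any. Since the diagram is noncrossing, each run is a union of blocks.

Apply (L1) to each letter of $B$ and the induction hypothesis to each run. The middle arguments of $f$ in these inequalities all lie in $H_\alpha$, and their ordered product is $a$. So (L2) combines them into
$$f(p,a,q)\le k'-(q-p)\mu,$$
where $k'$ counts the bad blocks other than $B$. If $a=1$, this is (2). Otherwise $k=k'+1$, and (L3) gives (2).

By Lemma 2 and (2), we have $f(0,1,0)\le|g^n|-nm\mu$ for every $n\ge1$. Divide by $n$ and let $n\to\infty$.

### Step 2: some solution has $m\mu=\operatorname{stl}_G(g)$

Put $\mu=\operatorname{stl}_G(g)/m$ and
$$f(i,a,j)=\inf\bigl\{\,|a^{-1}w_{pq}|-(q-p)\mu\ :\ p<q,\ \ p\equiv i,\ q\equiv j \pmod m\bigr\}.$$

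This infimum is finite. To see this, write $q-p=nm+r$ with $0\le r<m$. Then $w_{pq}$ is a conjugate of $g^n$ followed by $r$ letters. All elements of $X$ are torsion, so (1) gives
$$|a^{-1}w_{pq}|-(q-p)\mu\ \ge\ \bigl(|g^n|-nm\mu\bigr)-(r+1)-r\mu\ \ge\ -m(1+\mu).$$

For (L1), take $p=i-1$ and $q=i$. For (L3), use $|w_{pq}|\le|a^{-1}w_{pq}|+1$.

For (L2), take any two words occurring in the infima for $f(i,a,j)$ and $f(j,b,k)$. After shifting the second by a multiple of $m$, they are $w_{pq}$ and $w_{qs}$. Now
$$(ab)^{-1}w_{ps}=b^{-1}(a^{-1}w_{pq})\,b\cdot(b^{-1}w_{qs}),$$
so $|(ab)^{-1}w_{ps}|\le|a^{-1}w_{pq}|+|b^{-1}w_{qs}|$. Subtract $(s-p)\mu$ and take infima.

### Conclusion

By Steps 1 and 2, $\operatorname{stl}_G(g)$ is the maximum of $m\mu$. The program has $m^2(\#X)+1$ unknowns and $O(m^3(\#X)^2)$ inequalities, with integer coefficients of absolute value at most $2$. Its optimum is therefore rational and computable in polynomial time. This proves Theorem 1. ∎

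## 3. Two supplements

### Infinite factors

Avery and Chen [AC, §5.4] raise the problem of infinite factors. They note that it is unclear whether their argument extends even to torsion groups. Ours extends with one more ingredient, Dickson's lemma [D]: every subset of $\mathbb N^d$ has finitely many minimal elements in the coordinatewise order. Chen [C] used this kind of finiteness for stable commutator length.

**Theorem 3.** *Let $G=\ast_\alpha A_\alpha$, where each $A_\alpha$ is generated by torsion elements and $\operatorname{stl}_{A_\alpha}\equiv0$. Then $\operatorname{stl}_G(g)$ is rational for every $g\in G$. In particular, this holds for every free product of torsion groups.*

We do not claim an algorithm in this generality.

*Proof.* Define the *cost* of a block to be the torsion length of its product, measured in its factor. The proof of Lemma 2 gives a diagram of total cost at most $k$. Indeed, the initial diagram costs at most $k$, and uniting blocks does not increase the cost because $ucv=(ucu^{-1})(uv)$.

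Write $g=x_1\cdots x_m$ and define $w_{pq}$ as before. Form the directed graph on $\mathbb Z/m$ with an edge $i\to j$ whenever $x_i$ and $x_j$ have the same colour, loops included. For a walk $\sigma=(i_1,\dots,i_r)$ with $r\ge1$, let $c(\sigma)$ be the torsion length of $x_{i_1}\cdots x_{i_r}$ in its factor.

Take real unknowns $\mu$ and $F(i,j)$, for $i,j\in\mathbb Z/m$. Give the edge $i\to j$ the weight $F(i,j-1)-\mu$, and let $h(\sigma)$ be the total weight of the edges of $\sigma$. Impose
$$
\begin{aligned}
&F(i,i)\le0,\qquad F(i,k)\le F(i,j)+F(j,k),&&\text{(E1)}\\
&F(i-1,j)+\mu\le c(\sigma)+h(\sigma)\quad\text{for every walk }\sigma\text{ from }i\text{ to }j.&&\text{(E2)}
\end{aligned}
$$

*Every solution has $m\mu\le\operatorname{stl}_G(g)$.* As in Step 1, it suffices to show that $F(p,q)\le k-(q-p)\mu$ whenever $w_{pq}$ has a diagram of cost $k$. For $p=q$ this is (E1). Otherwise, let the first block be $p+1=p_1<\dots<p_r$, and let $c$ be its cost. By (E1) and (E2),
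$$F(p,q)\le c-r\mu+\sum_{t<r}F(p_t,p_{t+1}-1)+F(p_r,q).$$
Now apply induction on $q-p$ to the terms on the right.

*Some solution has $m\mu=\operatorname{stl}_G(g)$.* For this $\mu$, put
$$F(i,j)=\inf\{\,|w_{pq}|-(q-p)\mu : p\le q,\ p\equiv i,\ q\equiv j\pmod m\}.$$
As in Step 2, this is bounded below, now by $-\sum_{i=1}^m|x_i|-m\mu$. The empty word and concatenation give (E1).

For (E2), choose any word $u_t$ occurring in the infimum for $F(i_t,i_{t+1}-1)$, for each $t<r$. Then $x_{i_1}u_1x_{i_2}\cdots u_{r-1}x_{i_r}$ occurs in the infimum for $F(i_1-1,i_r)$. By conjugation invariance, its torsion length is at most $c(\sigma)+\sum_t|u_t|$. Subtract $\mu$ times its number of letters and take infima.

*The system is equivalent to a finite one.* Apply (E2) to the walk $\gamma^N$ that runs $N$ times around a simple cycle $\gamma$. Since stl vanishes on the factors, $c(\gamma^N)=o(N)$. Letting $N\to\infty$ gives
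$$h(\gamma)\ge0\quad\text{for every simple cycle }\gamma.\tag{E3}$$

Fix $i$ and $j$. To each walk $\sigma$ from $i$ to $j$, attach the vector $v(\sigma)$ listing $c(\sigma)$ and the number of traversals of each edge. By Dickson's lemma, we can choose finitely many such walks $\tau$ so that every $v(\sigma)$ dominates some $v(\tau)$.

In that case the difference of the edge counts is nonnegative and balanced at every vertex, so it is a sum of simple cycles. Given (E3), it follows that $c(\tau)+h(\tau)\le c(\sigma)+h(\sigma)$. Thus (E2) is equivalent to (E3) together with its instances for the chosen walks.

So $\operatorname{stl}_G(g)$ is the optimum of a finite linear program with integer data, and is rational. ∎

**Example.** Let $g=ab$ in $\langle a\rangle*\langle b\rangle$, where $a$ and $b$ have orders $2\le P\le Q$. The graph consists of two loops. Call their weights $s$ and $t$, and put $\lambda=2\mu$. For $\lambda\ge0$ the finite system reduces to
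$$s,t\ge0,\qquad t+\lambda\le\min\{1,(P-1)s\},\qquad s+\lambda\le\min\{1,(Q-1)t\}.$$
Eliminating $t$ gives $Q\lambda\le(PQ-P-Q)s\le(PQ-P-Q)(1-\lambda)$. The resulting bound on $\lambda$ is attained at $s=1-\lambda$ and $t=1/(Q-1)$. Hence
$$\operatorname{stl}(ab)=1-\frac{Q}{P(Q-1)},$$
which recovers the formula of [AC, Theorem C].

### Crystallographic groups

Avery and Chen also show that torsion length is bounded in crystallographic groups [AC, Theorems A and 3.1]. That result is independent of rationality, but it too has a short proof. It provides further factors to which Theorem 3 applies.

**Proposition 4.** *In a finitely generated virtually abelian group, torsion length is bounded on the subgroup $\Gamma$ generated by the torsion elements.*

*Proof.* The group $\Gamma$ is itself finitely generated and virtually abelian. Choose torsion generators $t_1,\dots,t_r$ and an abelian normal subgroup $\Lambda$ of finite index in $\Gamma$. Each map $v\mapsto[t_i,v]=t_i\cdot vt_i^{-1}v^{-1}$ is an endomorphism of $\Lambda$. The product $N$ of their images is therefore a subgroup of $\Lambda$ whose elements have torsion length at most $2r$.

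Since $t_ivt_i^{-1}=[t_i,v]v$, the subgroup $N$ is normal in $\Gamma$, and $\Lambda/N$ is central in $\Gamma/N$. By Schur's theorem [R, 10.1.4], a group whose centre has finite index has finite commutator subgroup. The abelianization of $\Gamma/N$ is also finite, being generated by finitely many torsion elements. So $N$ has finite index in $\Gamma$, and torsion length is bounded on each of its finitely many cosets. ∎
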